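\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Einf}{\mathbf{E}_\infty}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Galois group of a regular even periodic ring, from the closed fiber}
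\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathew proved that the Galois group of an even periodic $\Einf$-ring with
regular noetherian $\pi_0$ is the \'etale fundamental group of $\pi_0$. We
give a short proof which never leaves the closed fiber. The difficult case,
residue characteristic two, is settled by restricting to a Sylow
$2$-subgroup. We then recover the Galois groups of $\TMF$, of the $K(n)$-local
category, and of the stable module category of a finite group. In the last
case, one trace computation replaces the invariance theorems used previously.
\end{abstract}

\maketitle

\section{Introduction}

The finite \'etale algebras over a commutative ring are classified by its
\'etale fundamental group \cite{SGA1}. Rognes \cite{Rog} carried the notion of
a Galois extension over to $\Einf$-rings. Mathew \cite{Mat} then attached a
profinite \emph{Galois group} (in general, a groupoid $\pi_{\leq 1}\C$) to
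every \emph{stable homotopy theory} $\C$, that is, to every presentably
symmetric monoidal stable $\infty$-category. If $A$ is an $\Einf$-ring, finite
\'etale $\pi_0A$-algebras lift to $A$, and this gives a map
\begin{equation}\label{comp}
\pi_{\leq 1}\Mod(A)\longrightarrow \pi_{\leq 1}^{\mathrm{et}}\Spec\pi_0A .
\end{equation}
The extension $KO\to KU$ shows that \eqref{comp} need not be an equivalence.

Call $A$ \emph{even periodic} if its odd homotopy groups vanish and
$\pi_2A\otimes_{\pi_0A}\pi_{-2}A\to\pi_0A$ is an isomorphism. Our purpose is
to give a simpler proof of the theorem on which the principal computations of
\cite{Mat} rest.

\begin{theorem}[{\cite[Th.~1.2]{Mat}}]\label{main}
Let $A$ be an even periodic $\Einf$-ring such that $\pi_0A$ is regular
noetherian. Then \eqref{comp} is an equivalence.
\end{theorem}

The problem is to show that the fiber of a $G$-Galois extension at a residue
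field of $A$ has no odd part. Baker and Richter \cite{BR} did this for
Lubin--Tate spectra at odd primes. At the prime $2$ they found that the only
alternative is a fiber whose even and odd parts both have dimension $|G|/2$
\cite[Lem.~4.1]{BR}, and they excluded this for groups of prime order. Mathew
obtained the general case by bringing in a second fiber. He first proves the
theorem over fields, with a separate argument in characteristic $2$. He
applies that at the generic point, and carries the result to the closed point
by an inductive Bockstein estimate for ranks. Later work of Naumann and Pol on
separable algebras \cite[Th.~10.7]{NP} stays at the closed point, but assumes
that $2$ is invertible.

Our observation is that the alternative of Baker and Richter is impossible for
an elementary reason. The even part of the fiber is a projective
representation of $G$. In characteristic $2$ its dimension is therefore
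divisible by the order of a Sylow $2$-subgroup, and $|G|/2$ is not. The
preliminary theorem over fields, the generic fiber and the rank estimate all
become unnecessary. From \cite{BR,Mat} we keep the residue field, its
K\"unneth formula, and Nakayama's lemma. The whole proof is in
Section~\ref{sec:even}.

We also derive the three computations announced in \cite[Th.~1.3--1.5]{Mat}.

\begin{theorem}\label{kn}
The Galois group of the $\infty$-category of $K(n)$-local spectra is the
extended Morava stabilizer group.
\end{theorem}

\begin{theorem}\label{tmf}
The Galois group of $\TMF$ is trivial.
\end{theorem}

\begin{theorem}\label{stmod}
Let $k$ be separably closed of characteristic $p$, and let $\St_\Gamma$ be the
stable module $\infty$-category over $k$ of a finite group $\Gamma$. Let
$\mathcal O$ be the category of $\Gamma$-sets $\Gamma/V$, with $V$ a
nontrivial elementary abelian $p$-subgroup. Then $\pi_{\leq1}\St_\Gamma$ is
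the profinite completion of the nerve of $\mathcal O$.
\end{theorem}

The deductions of Theorems \ref{kn} and \ref{tmf}, and the reduction of
Theorem~\ref{stmod} to elementary abelian groups, follow \cite{Mat}, and we
claim no novelty for them. For an elementary abelian group we keep Mathew's
idea of descending to a torus. He justifies that descent with a Witt vector
model in rank one, the invariance theorems of \cite[\S8]{Mat}, and a completion
argument. We replace all three by Lemma~\ref{trace}, which treats all ranks
and all primes at once.

\section{Torsors and descent}

Let $\C$ be a stable homotopy theory and $G$ a finite group. An object $D$ is
\emph{faithful} if $D\otimes-$ is conservative. A commutative algebra is
\emph{descendable} if the thick $\otimes$-ideal it generates contains $\one$.

\begin{definition}\label{def}
A \textbf{$G$-torsor} in $\C$ is a dualizable, faithful commutative algebra
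$B$ with a $G$-action, such that the \textbf{shear map}
\[ B\otimes B\to\prod_G B,\qquad s\otimes t\mapsto (s\cdot g(t))_{g\in G}, \]
is an equivalence. We write $\Tors_G(\C)$ for the space of $G$-torsors, and
$\Tors_G(A)$ if $\C=\Mod(A)$.
\end{definition}

We recall how the Galois groupoid is defined \cite[\S6.1]{Mat}. A \emph{finite
cover} is a commutative algebra which becomes a finite product of direct
factors of the unit after base change to some descendable algebra $D$. For a
\emph{weak finite cover}, one asks instead that $D\otimes-$ be conservative
and preserve limits. Each kind of cover forms a Galois category, and the
associated profinite groupoids are $\pi_{\leq1}\C$ and
$\pi_{\leq1}^{\mathrm{weak}}\C$. We take this construction as given, since the
theorems cannot be stated without it. We use none of the computations of
\cite{Mat}.

The $G$-torsors among weak finite covers are those of Definition~\ref{def}.
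Indeed, the three conditions can be tested over $D$, and conversely one may
take $D=B$. Thus $\Tors_G(\C)$ is the $1$-groupoid of maps
$\pi_{\leq1}^{\mathrm{weak}}\C\to BG$. The maps $\pi_{\leq1}\C\to BG$ are the
torsors which some descendable algebra trivializes. A profinite groupoid is
determined by its maps to the groupoids $BG$, so our task is to classify
torsors. In each of our examples every torsor will be trivialized by a
descendable algebra, so the two Galois groupoids will agree.

Algebra maps $\prod_G\one\to D$ correspond to $G$-indexed decompositions of
$1\in\pi_0D$ into orthogonal idempotents. In particular, the automorphisms of
the trivial torsor over $D$ are the locally constant functions
$\Spec\pi_0D\to G$. We call $\C$ \emph{simply connected} if the trivial torsor
gives an equivalence $BG\simeq\Tors_G(\C)$ for every $G$.

The following formal facts are needed only for the applications. They are all
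in \cite{Mat}, and we recall the arguments.

\begin{lemma}\label{formal}
\begin{enumerate}
\item A $G$-torsor $B$ satisfies $B^{hG}\simeq\one$. Symmetric monoidal
colimit-preserving functors preserve $G$-torsors.
\item The functor $\Tors_G$ preserves limits of stable homotopy theories.
\item If $D$ is descendable, then $\C\simeq\Tot\Mod_\C(D^{\otimes\bullet+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $(B^\vee)_{hG}\to\one$ is an equivalence, because it becomes one
after tensoring with $B$. Dualizing gives $B^{hG}\simeq\one$. After applying a
functor $F$ as in the statement, the unit is still a colimit of copies of
$F(B)^\vee$, which is a retract of $F(B)^\vee\otimes F(B)\otimes F(B)^\vee$.
Hence $F(B)$ is faithful. The other two conditions are clearly preserved.

(2) An algebra with $G$-action in the limit is a torsor if it is one at each
vertex; for dualizability see \cite[Prop.~4.6.1.11]{HA}. The converse is (1).

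(3) The objects $M$ annihilating a given object form a thick $\otimes$-ideal,
so $D$ is faithful. Suppose that $D\otimes X^\bullet$ is a split cosimplicial
object. The objects $M$ for which the $\Tot$ tower of $M\otimes X^\bullet$ is
pro-constant form a thick $\otimes$-ideal containing $D$, hence $\one$. So
$D\otimes-$ preserves the totalization of $X^\bullet$, and the
Barr--Beck--Lurie theorem \cite[\S4.7]{HA} applies.
\end{proof}

\section{Even periodic rings}\label{sec:even}

\subsection{The closed fiber}

In this subsection $A$ is even periodic and $R=\pi_0A$ is a regular local
ring, with regular system of parameters $x_1,\dots,x_d$ and residue field $k$.
Thus $\pi_*A=R[u^{\pm1}]$ with $|u|=2$. Tensor products of modules are taken
over $A$. Put
\[ K=A/x_1\otimes\dots\otimes A/x_d,\qquad\text{so that}\quad
\pi_*K=k[u^{\pm1}]. \]
The quotient of an even $\Einf$-ring by a nonzerodivisor is a unital,
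associative ring in the homotopy category of modules, and can be made
commutative if $2$ is a unit \cite[Prop.~3.1]{Str}. So $K$ is such a ring, and
we choose it commutative if $\operatorname{char}k\neq2$.

For a perfect $A$-module $M$, let $Q(M)=Q_0(M)\oplus Q_1(M)$, where
$Q_i(M)=\pi_i(K\otimes M)$. Setting $u=1$, we regard $Q(M)$ as a
finite-dimensional $\mathbb Z/2$-graded $k$-vector space. The product on $K$
gives a natural map
\[ Q(M)\otimes_kQ(N)\to Q(M\otimes N). \]
It is an isomorphism, since both sides are homological in $M$ and they agree
for $M=A$.

\begin{proposition}\label{key}
Let $B$ be a commutative $A$-algebra, perfect as a module, with an action of
$G$ whose shear map is an equivalence. Then $Q_1(B)=0$.
\end{proposition}

\begin{proof}
Let $S=Q(B)$, a $\mathbb Z/2$-graded $k$-algebra with $G$-action, and suppose
that $S_1\neq0$. The shear map gives an isomorphism of graded vector spaces
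\[ \sigma\colon S\otimes_kS\to\prod_GS,\qquad
\sigma(s\otimes t)=(s\cdot g(t))_{g\in G}. \]

Suppose that $\operatorname{char}k\neq2$. Then odd elements of $S$ anticommute
and square to zero. Choose a basis of $S_1$, and a nonzero product $w$ of basis
elements with as many factors as possible. Then $wS_1=0$, so
$\sigma(w\otimes S_1)=0$. This contradicts the injectivity of $\sigma$.

Suppose that $\operatorname{char}k=2$. Comparing the odd parts of the source
and target of $\sigma$ gives $2\dim S_0\dim S_1=|G|\dim S_1$, so that
\[ \dim S_0=|G|/2 . \]
Now let $G$ act on the second factor of $S\otimes_kS$, and on $\prod_GS$ by
permuting the factors. Then $\sigma$ is equivariant and its target is a free
$k[G]$-module. Its source has the direct summand $1\otimes S_0$. Hence $S_0$
is projective over $k[G]$. If $H$ is a Sylow $2$-subgroup of $G$, then $k[H]$
is local, so $S_0$ is free over $k[H]$. Therefore $|H|$ divides $|G|/2$, which
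is absurd.
\end{proof}

The next lemma is a standard form of Nakayama's lemma; compare
\cite[Prop.~2.5]{HS} and \cite{BR,Mat}.

\begin{lemma}\label{nak}
A perfect $A$-module $M$ with $Q_1(M)=0$ is a finite direct sum of copies of
$A$.
\end{lemma}

\begin{proof}
Let $N$ be perfect, and suppose that $\pi_1(N/x_i)=0$. Then $x_i$ acts
surjectively on the finitely generated $R$-module $\pi_1N$, so $\pi_1N=0$. By
periodicity $\pi_{-1}N=0$, so $\pi_0N\to\pi_0(N/x_i)$ is onto. Applying this
$d$ times, we find that $\pi_1M=0$ and that $\pi_0M\to Q_0(M)$ is onto.

Lift a basis of $Q_0(M)$ to a map $A^{\oplus a}\to M$. Its cofiber $C$ has
$Q(C)=0$. The first paragraph applies to both $C$ and $\Sigma C$, so $C=0$.
\end{proof}

\subsection{Proof of the main theorem}

An $\Einf$-algebra $B$ over $A$ is \emph{\'etale} if $\pi_0B$ is \'etale over
$\pi_0A$ and $\pi_*B=\pi_0B\otimes_{\pi_0A}\pi_*A$. The functor $\pi_0$ is an
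equivalence from \'etale $A$-algebras to \'etale $\pi_0A$-algebras
\cite[Th.~7.5.0.6]{HA}. This is how \eqref{comp} is defined: it gives a fully
faithful functor $\Tors_G(\Spec\pi_0A)\to\Tors_G(A)$. A torsor in the image
has $A$ as a module retract, and so is descendable.

\begin{proof}[Proof of Theorem~\ref{main}]
It remains to show that every $G$-torsor $B$ over $A$ is in this image. Let
$R=\pi_0A$. For each prime $\mathfrak p\subset R$, Proposition~\ref{key} and
Lemma~\ref{nak} show that $B_{\mathfrak p}$ is a finite sum of copies of
$A_{\mathfrak p}$. The sum is nonzero because $B$ is faithful. Hence $\pi_0B$
is finite and faithfully flat over $R$, and $\pi_*B=\pi_0B\otimes_R\pi_*A$. On
$\pi_0$, the shear map is therefore an isomorphism
\[ \pi_0B\otimes_R\pi_0B\simeq\prod_G\pi_0B . \]
So $\Spec\pi_0B\to\Spec R$ is a $G$-torsor, and $B$ is its \'etale lift.
\end{proof}

\begin{remark}
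The proof also covers Galois extensions in the sense of Rognes, for which
faithfulness and dualizability are replaced by the condition $A\simeq B^{hG}$.
Such a $B$ is perfect \cite[Prop.~6.2.1]{Rog}, so the argument shows that
$\pi_*B$ is even and projective. The locus where it vanishes is then the
support of an idempotent $\epsilon\in R$, and
$\epsilon A\simeq(\epsilon B)^{hG}=0$. Thus $B$ is faithful.
\end{remark}

\begin{corollary}\label{limit}
Let $A=\varprojlim A_i$, where each $A_i$ is even periodic with regular
noetherian $\pi_0$. If $BG\simeq\varprojlim\Tors_G(\Spec\pi_0A_i)$ for every
$G$, then $\Mod(A)$ is simply connected.
\end{corollary}

\begin{proof}
The functor $\Perf(A)\to\varprojlim\Mod(A_i)$ is fully faithful, because it is
so on the unit. By Theorem~\ref{main}, it induces a fully faithful functor
$\Tors_G(A)\to\varprojlim\Tors_G(A_i)\simeq BG$. The source contains the
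trivial torsor, so this is an equivalence.
\end{proof}

\section{Stable module $\infty$-categories}

Throughout this section, $k$ is separably closed of characteristic $p$.

\subsection{Elementary abelian groups}

Let $V$ be an elementary abelian $p$-group of rank $r\geq1$.

\begin{proposition}\label{elem}
$\St_V$ is simply connected.
\end{proposition}

Identify $V$ with the $p$-torsion of the torus $T=(S^1)^r$, and put $T'=T/V$.
Then $BV\to BT$ is a principal $T'$-bundle. So $T'$ acts on
$\Fun(BV,\Perf(k))$, and hence on $\St_V$. A loop in $T'$ acts on each
representation by its image $v$ under $\pi_1T'\to V$. In particular $v$
defines an automorphism of every torsor in $\St_V$.

We show that these automorphisms are trivial and then descend along $T'$.
Mathew uses the same plan for invertible modules in \cite{MatT}. The trace
argument is of the kind found in \cite{BeC}; Balmer and Carlson \cite{BaC} use
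a related radical to study separable algebras over cyclic groups.

\begin{lemma}\label{trace}
Every $v\in V$ acts as the identity on every $G$-torsor $B$ in $\St_V$.
\end{lemma}

\begin{proof}
Assume that $v\neq1$. Let $\mu\colon B\otimes B\to B$ be the product, and let
$f=\mu\circ(1\otimes v)$. Let $e\in\pi_0(B\otimes B)$ be the idempotent which
the shear map sends to the indicator function of $1\in G$. It is invariant
under the diagonal action of $G$, and $v$ commutes with $G$. So the idempotent
$f(e)\in\pi_0B$ is $G$-invariant. Idempotents are algebra maps out of
$\one\times\one$, so $f(e)$ comes from an idempotent of
$\pi_0(B^{hG})=\widehat H^0(V;k)=k$. Thus $f(e)$ is $0$ or $1$.

If $f(e)=1$, then $f$ and $\mu$ are $B$-algebra maps $\prod_GB\to B$ which both
send $e$ to $1$. They are therefore equal, and $v$ acts as the identity.

Suppose that $f(e)=0$. The map $\iota\colon B\to B\otimes B$ given by
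$\iota(b)=(b\otimes1)e$ satisfies $\mu\iota=\id$ and $f\iota=0$. Hence
\[ \id_B=\mu\circ\bigl(1\otimes(1-v)\bigr)\circ\iota . \]
Restrict to the subgroup $C=\langle v\rangle$ of order $p$. By
Lemma~\ref{formal}(1), $B$ remains a torsor. It is thus represented by a
finite-dimensional $k[C]$-module $M$ which is not projective. So $M$ has a
direct summand of dimension $i$ with $0<i<p$. Let $h\colon M\to M$ be a
projection onto it.

Represent $\mu$ and $\iota$ by maps of $k[C]$-modules. An endomorphism that
factors through a projective is a transfer, and so has trace zero. In $k$ we
therefore have
\[ i=\tr(h)=\tr\bigl((1\otimes(1-v))\circ\iota h\mu\bigr)
=\tr\bigl((1-v)\circ\theta\bigr), \]
where $\theta\colon M\to M$ is the partial trace of $\iota h\mu$ over the first
factor of $M\otimes M$. The map $\theta$ is $k[C]$-linear, so it commutes with
the nilpotent operator $1-v$. The last trace is then zero, a contradiction.
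\end{proof}

\begin{proof}[Proof of Proposition~\ref{elem}]
When a connected group acts on a $1$-groupoid, the homotopy fixed points are
the full subgroupoid of objects on which every loop acts as the identity.
Lemmas \ref{formal}(2) and \ref{trace} therefore give
\[ \Tors_G(\St_V^{hT'})\simeq\Tors_G(\St_V)^{hT'}\simeq\Tors_G(\St_V). \]
It suffices to show that $\St_V^{hT'}$ is simply connected.

Let $P_0=C^*(BT;k)$ and $A_0=C^*(BV;k)$. We have $\pi_*P_0=k[x_1,\dots,x_r]$
with $|x_i|=-2$, and $\pi_*A_0$ is free over $\pi_*P_0$ on a finite basis
containing $1$. Put
\[ P=\varprojlim_{\emptyset\neq I\subset\{1,\dots,r\}}P_0[x_i^{-1}: i\in I],
\qquad A=A_0\otimes_{P_0}P . \]
The rings in this limit are even periodic. Their $\pi_0$'s are the coordinate
rings of the intersections of the standard charts of $\mathbb P^{r-1}_k$.
Projective space over $k$ is simply connected \cite[Exp.~XI]{SGA1}, so
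$\Mod(P)$ is simply connected by Corollary~\ref{limit}.

We finish by identifying $\St_V^{hT'}$ with $\Mod(P)$. Since $k[V]$ is local,
the unit generates $\Fun(BV,\Perf(k))$, which is therefore $\Perf(A_0)$. The
Koszul object $A_0/(x_1,\dots,x_r)$ corresponds to a nonzero perfect complex
over $k[V]$, so it generates the same thick subcategory as $k[V]$. Killing it
gives the usual equivalence $\St_V\simeq\Mod(A)$ (see \cite[\S2]{MatT}), which
is $T'$-equivariant by construction.

The $P$-algebra $A$ is descendable, since it has $P$ as a module retract. The
\v Cech nerve of $BV\to BT$ is $(T')^\bullet\times BV$. So the
Eilenberg--Moore theorem identifies $A^{\otimes_P(\bullet+1)}$ with
$C^*((T')^\bullet;A)$. By Lemma~\ref{formal}(3), we obtain a functor
\[ \Mod(P)\simeq\Tot\Mod\bigl(C^*((T')^\bullet;A)\bigr)\longrightarrow
\Tot\Fun\bigl((T')^\bullet,\Mod(A)\bigr)=\Mod(A)^{hT'} . \]
It is fully faithful in each cosimplicial degree, because $(T')^m$ is a finite
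complex, and it is an equivalence in degree zero. Every component of an object
of a totalization is an image of its degree zero component. Hence the functor
is an equivalence.
\end{proof}

\subsection{Arbitrary finite groups}

We use two results from representation theory. The first is Carlson's theorem
\cite[Th.~2.1]{Car}: $k$ lies in the thick subcategory of $D^b(k[\Gamma])$
generated by the modules induced from elementary abelian $p$-subgroups. The
second is Balmer's identification of $\St_H$, for $H\subset\Gamma$, with the
modules in $\St_\Gamma$ over the algebra $k^{\Gamma/H}$; see \cite{Bal} and
\cite[\S5.3]{MNN}.

\begin{proof}[Proof of Theorem~\ref{stmod}]
Let $X=\coprod_V\Gamma/V$, where $V$ runs over all elementary abelian
$p$-subgroups. By Carlson's theorem, $k^X$ is descendable in $\St_\Gamma$. Let
$Z_\bullet\subset X^{\bullet+1}$ be the simplicial subset of points with
nontrivial stabilizer. These stabilizers are elementary abelian, and free
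orbits contribute zero to $\St_\Gamma$. So by Proposition~\ref{elem}, the maps
$k^{Z_m/\Gamma}\to k^{Z_m}\simeq k^{X^{m+1}}$ identify the groupoid of
$G$-torsors over $k^{X^{m+1}}$ with $\Map(Z_m/\Gamma,BG)$, naturally in $m$. In
particular $k^X$ trivializes every torsor, and Lemma~\ref{formal} gives
\[ \Tors_G(\St_\Gamma)\simeq\Map(|Z_\bullet/\Gamma|,BG). \]

The presheaf $\Gamma/V\mapsto Z_m^V$ on $\mathcal O$ is a coproduct of
representables, one for each orbit. Its homotopy colimit is therefore the set
$Z_m/\Gamma$. It follows that $|Z_\bullet/\Gamma|$ is the homotopy colimit over
$\mathcal O^{\mathrm{op}}$ of the spaces $|Z_\bullet^V|=|(X^V)^{\bullet+1}|$.
These are contractible, since $X^V\neq\emptyset$. Thus $|Z_\bullet/\Gamma|$ is
equivalent to the nerve of $\mathcal O$.
\end{proof}

\section{Chromatic examples}

\subsection{Topological modular forms}

Let $M_{ell}$ be the moduli stack of elliptic curves over $\mathbb Z$. By
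construction \cite{TMF}, $\TMF$ is a limit of even periodic $\Einf$-rings
$\mathcal O^{\mathrm{top}}(U)$, indexed by the affine \'etale maps
$U\to M_{ell}$, with $\pi_0\mathcal O^{\mathrm{top}}(U)=\mathcal O(U)$. As in
\cite{Mat}, we use the known fact that $M_{ell}$ is connected and has trivial
\'etale fundamental group \cite{MO}.

\begin{proof}[Proof of Theorem~\ref{tmf}]
Each $U$ is smooth over $\mathbb Z$, hence regular and noetherian. By \'etale
descent, $\varprojlim_U\Tors_G(U)\simeq\Tors_G(M_{ell})\simeq BG$. Now apply
Corollary~\ref{limit}.
\end{proof}

\subsection{The $K(n)$-local category}

Let $E$ be the Lubin--Tate spectrum of a formal group of height $n\geq1$ over
$\overline{\mathbb F}_p$. Let $\mathbb G$ be the extended Morava stabilizer
group, that is, the automorphism group of the pair formed by the field and the
formal group. We work $K(n)$-locally and use three standard results.
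\begin{enumerate}
\item The algebra $E$ is descendable (Hopkins--Ravenel \cite[Ch.~8]{Rav}).
\item The cosimplicial ring $\pi_0(E^{\otimes\bullet+1})$ is the ring of
continuous cochains $\Map_{\mathrm{cts}}(\mathbb G^\bullet,\pi_0E)$; see
\cite{DH} and \cite[\S5.4]{Rog}.
\item Dualizable $K(n)$-local $E$-modules are perfect (Hovey; see
\cite[\S7]{BR}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{kn}]
Let $B$ be a $K(n)$-local $G$-torsor over $E$. It is perfect by (3), so
$B\otimes_EB$ is already $K(n)$-local. By Proposition~\ref{key} and
Lemma~\ref{nak}, $B$ is a nonzero free $E$-module, hence a torsor in
$\Mod(E)$. Since $\pi_0E$ is strictly henselian, Theorem~\ref{main} shows that
$B$ is trivial.

By (1) and Lemma~\ref{formal}, a $G$-torsor in $K(n)$-local spectra is
therefore a descent datum on the trivial torsor over $E$. The ring $\pi_0E$ has
no idempotents other than $0$ and $1$. So by (2), the automorphisms of the
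trivial torsor over $E^{\otimes m+1}$ are the continuous functions
$\mathbb G^m\to G$. A descent datum is then a continuous homomorphism
$\mathbb G\to G$, and an isomorphism of descent data is a conjugation by an
element of $G$. These form the groupoid of maps $B\mathbb G\to BG$, as
required.
\end{proof}

\end{document}
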